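\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{natbib}
\usepackage{hyperref}
\newcommand{\C}{\mathbb{C}}
\def\O{{\rm O}}
\def\A{{\rm A}}
\def\B{{\rm B}}
\def\d{{\rm d}}

\title{\large{\bf Why are there at most two Keplerian arcs of each type?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract.} Albouy and Ure\~na counted the Keplerian arcs which join two given positions in a given flight time: there is one of each simple type, and there are zero, one or two of each multirevolution type. We give a short proof of their theorem. In a variable $x$ due to Gauss, the flight time on a simple arc is the product of two positive increasing functions. On a multirevolution arc, its square is a Laurent series in $\sqrt x$ with nonnegative coefficients, hence a convex function of $\sqrt x$. Both properties are read off from one formula, valid for the three kinds of conic section.

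\bigskip
\centerline{\bf 1. Introduction}
\bigskip

When \citet{gauss} asked for the orbit of a body whose positions are known at two instants, he warned that the expression of the time is ``transcendental, and, moreover, very complicated''. His question is now known as Lambert's problem. We show that the expression of the time can be arranged so that the number of solutions is visible on it.

This number appears on the graphs of \citet{lb}. It was also discussed by \citet{eli}, by means of series and, according to \citet{AlU1}, partly by means of a figure. \citet{simo} proved existence and uniqueness for the arcs making less than a turn, and sketched a long convexity computation for the other arcs. His work was continued by \citet{dff}. \citet{AlU1} used Lambert's theorem to treat the simple arcs and the multirevolution arcs of even type.

The complete count is Theorem 2.2 of \citet{AlU2}, where two proofs are given. The shorter one, which is the simplest earlier proof that we know, begins by parametrizing the terminal velocities with a quantity $b$. A reduction to the rectilinear motion shows that the energy $H$ is convex in $b$. Hamilton's formula for the variation of the action gives the equation $2H\tau'+3\tau H'=2$ for the flight time $\tau$. This equation is then differentiated, and the critical points of $\tau$ are discussed according to the sign of $H$. The longer proof establishes the convexity of $\tau$ in $b$, a further result which we do not reprove.

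Our proof needs none of these steps. We solve the boundary value problem for a harmonic oscillator, and obtain a formula for $\tau$ whose monotonicity and convexity properties require no computation. The even and the odd types are treated together.

The ingredients are old. The use of the map $z\mapsto z^2$ of \citet{lc} in Lambert's problem is Sim\'o's idea. Our parameter $x$ is the unknown of Gauss's second method (\S\S 88--105), where expansions in powers of $x$ already appear. The quotients $N/M$ and $x/(1-x)$ of the quantities defined below are used by \citet{bv}. Reading the monotonicity under an integral sign is a method of both papers by Albouy and Ure\~na. Our formula is of course equivalent to the classical time equations. What we believe to be new is its arrangement and the resulting count. The time equation is often written with $r_\A+r_\B$ and $2\sqrt{r_\A r_\B}\cos(\theta/2)$, where $r_\A$, $r_\B$ are the distances to the center and $\theta$ is the transfer angle. The second quantity is negative for the odd types. We use instead the sum and the difference of these two quantities, which are always positive.

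\bigskip
\centerline{\bf 2. Statement of the main results}
\bigskip

{\bf 2.1. Definitions.} We consider Newton's equation $\ddot q=-q/|q|^3$, with center $\O$ and energy $H=|\dot q|^2/2-1/|q|$. An {\it arc} from $\A$ to $\B$ is a solution defined on a compact interval of time, which starts at $\A$ and ends at $\B$. Arcs which differ by a translation of time are identified. The {\it flight time} is the duration of the arc. If the triangle $\O\A\B$ is not flat, the {\it type} $k$ is the integer part of $\Theta/\pi$, where $\Theta>0$ is the angle swept around $\O$. We speak of {\it simple} arcs if $k\leq 1$ and of {\it multirevolution} arcs if $k\geq 2$.

{\bf 2.2. Theorem (Albouy and Ure\~na).} Let $\O\A\B$ be a nonflat triangle, and let $n_k(\tau)$ be the number of arcs of type $k$ from $\A$ to $\B$ with flight time $\tau>0$. Then $n_0(\tau)=n_1(\tau)=1$ for all $\tau$. For each $k\geq 2$ there is a threshold ${\cal T}_k>0$ such that $n_k(\tau)$ is $0$, $1$ or $2$ according as $\tau<{\cal T}_k$, $\tau={\cal T}_k$ or $\tau>{\cal T}_k$.

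{\bf Proof.} See \S 4, where the Theorem is deduced from Proposition 2.4.

{\bf 2.3. Notation.} We write $k=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. Let $r_\A=\|\O\A\|$, $r_\B=\|\O\B\|$, and let $\varphi\in\;]0,\pi[$ be the angle of the triangle at $\O$. We set $\theta=\varphi$ if $\varepsilon=0$ and $\theta=2\pi-\varphi$ if $\varepsilon=1$. The numbers
$$M=\frac{r_\A+r_\B+2\sqrt{r_\A r_\B}\cos(\theta/2)}{4},\qquad N=\frac{r_\A+r_\B-2\sqrt{r_\A r_\B}\cos(\theta/2)}{4}$$
are both positive. For $x<1$ we define
\begin{equation}\label{RI}
R(x)=N+\frac{Mx}{1-x},\qquad I(x)=\int_{-1}^{1}\Bigl((M+N)w^2+M\,\frac{1-w^2}{1-x}\Bigr)\frac{\d w}{\sqrt{1-xw^2}}.
\end{equation}

{\bf 2.4. Proposition.} The arcs of type $\varepsilon$ from $\A$ to $\B$ are in one to one correspondence with the numbers $x<1$ such that $R(x)>0$. The energy and the flight time of the arc with parameter $x$ are
\begin{equation}\label{HT}
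H=-\frac{x}{R(x)},\qquad T(x)=\sqrt{2R(x)}\;I(x).
\end{equation}

{\bf Proof.} See \S 3.

{\bf 2.5. Remark.} Let $s=r_\A+r_\B$ and $c=\|\A\B\|$. Then $M+N=s/2$ and $MN=c^2/16$, so that (\ref{HT}) contains Lambert's theorem. For the parabolic arc we get $T(0)=\sqrt{2N}(2M+2N/3)$. Since $2(\sqrt M\pm\sqrt N)^2=s\pm c$, this is Euler's formula $6T(0)=(s+c)^{3/2}-(-1)^\varepsilon(s-c)^{3/2}$. This remark is not used below.

\bigskip
\centerline{\bf 3. The simple arcs and their flight time}
\bigskip

We take for granted the following elementary facts. A motion with zero angular momentum stays on a ray from $\O$. Any other motion is planar and has a strictly monotone polar angle. It completes a turn only if $H<0$, and is then periodic, making one turn in each period $2\pi(-2H)^{-3/2}$.

{\bf 3.1. Choice of the frame.} As the triangle is not flat, any arc from $\A$ to $\B$ has a nonzero angular momentum and lies in the plane $\O\A\B$. We identify this plane with $\C$ in such a way that $\O=0$, $\A=r_\A$ and $\B=r_\B e^{i\theta}$. The arcs of type $2m+\varepsilon$ are those along which $\arg q$ increases by $\theta+2\pi m$. The clockwise arcs have types of the other parity.

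{\bf 3.2. Lemma (Levi-Civita).} Let $q=z^2\neq 0$ and $\d t=\sqrt2\,|z|^2\d\sigma$, and denote by $'$ the derivative with respect to $\sigma$. Then $q$ is a Keplerian motion of energy $H$ if and only if
\begin{equation}\label{LC}
z''=Hz,\qquad |z'|^2-H|z|^2=1.
\end{equation}

{\bf Proof.} We have $\dot q=\sqrt2\,z'/\bar z$. Consequently
$$\frac{|\dot q|^2}{2}-\frac{1}{|q|}=\frac{|z'|^2-1}{|z|^2},\qquad \ddot q+\frac{q}{|q|^3}=\frac{\bar z z''-|z'|^2+1}{|z|^2\bar z^2}.$$
The second equation (\ref{LC}) says that the energy is $H$. When it holds, Newton's equation reads $\bar z z''=H|z|^2$. QED

Given $H$, let $f$ and $g$ be the solutions of the linear equation $z''=Hz$ with $f(0)=g'(0)=1$ and $f'(0)=g(0)=0$. The function $f$ is even, $g$ is odd, and
$$g'=f,\qquad f^2=1+Hg^2.$$

{\bf 3.3. Lemma.} Let $\alpha=\sqrt{r_\A}$ and $\beta=\sqrt{r_\B}\,e^{i\theta/2}$. The arcs of type $\varepsilon$ correspond one to one, through $q=z^2$, to the triples $(H,S,z)$ such that $S>0$, $f>0$ on $[-S,S]$, and $z$ is a solution of (\ref{LC}) with $z(-S)=\alpha$ and $z(S)=\beta$.

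{\bf Proof.} Given an arc of type $\varepsilon$, we take its continuous square root starting at $\alpha$, and we put the origin of $\sigma$ at the middle of its interval of variation. This square root ends at $\beta$, since its argument increases by $\theta/2$.

Conversely, let $z$ be a solution of (\ref{LC}) going from $\alpha$ to $\beta$. If it vanished somewhere it would stay on a line through $0$, which is excluded by $0<\theta/2<\pi$. So $z^2$ is an arc from $\A$ to $\B$, along which $\arg q$ varies by $\theta$ modulo $4\pi$. This arc is thus of type $\varepsilon$ if and only if it makes less than a turn.

It remains to compare this condition with the condition $f>0$ on $[-S,S]$. If $H\geq0$, both always hold. If $H=-\omega^2<0$, then $f=\cos\omega\sigma$, while $z$ describes an ellipse centered at $0$ and makes a half-turn when $\sigma$ increases by $\pi/\omega$. Both conditions then mean $2S<\pi/\omega$. QED

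{\bf 3.4. Proof of Proposition 2.4.} Consider the pairs $(H,S)$ such that $S>0$ and $f>0$ on $[-S,S]$. We replace $(H,S)$ by
$$\ell=g(S),\qquad x=-H\ell^2.$$
For a fixed $H$, as long as $f$ remains positive, $g$ increases according to $g'=\sqrt{1+Hg^2}$. It takes exactly once each value $\ell>0$ such that $1+H\ell^2>0$. So our pairs $(H,S)$ correspond one to one to the pairs $(\ell,x)$ with $\ell>0$ and $x<1$. Moreover $f(S)=\sqrt{1-x}$.

Let $\mu=(\beta+\alpha)/2$ and $\nu=(\beta-\alpha)/2$, so that $|\mu|^2=M$ and $|\nu|^2=N$. By parity, the unique solution of $z''=Hz$ with $z(-S)=\alpha$ and $z(S)=\beta$ is
$$z(\sigma)=\mu\,\frac{f(\sigma)}{\sqrt{1-x}}+\nu\,\frac{g(\sigma)}{\ell}.$$
The quantity $|z'|^2-H|z|^2$ is constant along this solution. Its value at $\sigma=0$ is
$$\frac{N}{\ell^2}+\frac{x}{\ell^2}\,\frac{M}{1-x}=\frac{R(x)}{\ell^2}.$$
The second equation (\ref{LC}) is therefore $\ell^2=R(x)$. By Lemma 3.3, there is exactly one arc for each $x<1$ with $R(x)>0$, there is no other arc of type $\varepsilon$, and the energy is $-x/R(x)$.

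The flight time is $\sqrt2\int_{-S}^S|z|^2\d\sigma$. The term in $fg$ is odd and does not contribute. We take $w=g(\sigma)/\ell\in[-1,1]$ as the variable of integration. Then $f=\sqrt{1-xw^2}$ and $\d\sigma=\ell\,\d w/f$, which gives
$$T(x)=\sqrt2\,\ell\int_{-1}^1\Bigl(M\,\frac{1-xw^2}{1-x}+Nw^2\Bigr)\frac{\d w}{\sqrt{1-xw^2}}.$$
This is (\ref{HT}), since $1-xw^2=(1-x)w^2+(1-w^2)$. QED

\bigskip
\centerline{\bf 4. Proof of Theorem 2.2}
\bigskip

{\bf 4.1. The simple arcs.} On $]-\infty,1[$, the function $R(x)=N-M+M/(1-x)$ is continuous and strictly increasing. The function $I$ is continuous, positive and increasing, as is its integrand in (\ref{RI}). So the condition $R>0$ defines an interval $]x_0,1[$, with $-\infty\leq x_0<0$, on which $T=\sqrt{2R}\,I$ is continuous and strictly increasing.

When $x\to1$, we have $R\to+\infty$ and thus $T\to+\infty$. When $x$ decreases to $x_0$, both positive factors decrease and one of them tends to zero. It is $\sqrt{2R}$ if $x_0$ is finite. It is $I$ if $x_0=-\infty$, by dominated convergence. So $T$ takes each positive value exactly once.

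{\bf 4.2. The multirevolution arcs.} Let $m\geq1$. The arcs of type $2m+\varepsilon$ are obtained, each exactly once, by adding $m$ periods to the arcs of type $\varepsilon$ with $H<0$. By (\ref{HT}) they are parametrized by $x\in\;]0,1[$, or as well by $y=\sqrt x\in\;]0,1[$, and the period is $2\pi(R/2x)^{3/2}$. Their flight time $T_m$ thus satisfies
\begin{equation}\label{Tm}
T_m^2=2R\,\Bigl(I+\frac{m\pi R}{2y^3}\Bigr)^2.
\end{equation}
The expansions of $x/(1-x)$, $1/(1-x)$ and $(1-xw^2)^{-1/2}$ in powers of $x$ have nonnegative coefficients. By (\ref{RI}), $R$ and $I$ are power series in $y$ with nonnegative coefficients, which converge for $0\leq y<1$. Hence
$$T_m^2=\sum_{n\geq-6}a_ny^n,\qquad\hbox{with all } a_n\geq0\quad\hbox{and}\quad a_{-6}=\frac{m^2\pi^2N^3}{2}>0.$$
For any integer $n$ the function $y^n$ is convex on $]0,1[$, and $y^{-6}$ is strictly convex. So $T_m^2$ is a strictly convex function of $y$. It tends to $+\infty$ when $y\to0$, since $a_{-6}>0$, and when $y\to1$, since $T_m>T$. It has therefore a positive minimum, which we call ${\cal T}_k^2$. It takes this value once, and each greater value exactly twice. QED

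\bigskip
\centerline{\bf 5. The flat triangles}
\bigskip

\citet{AlU2} adapt their theorem to the case where $\O$, $\A$, $\B$ are distinct and collinear. The above proof also covers this case, since 3.4 and \S 4 only require $M>0$ and $N>0$.

{\bf 5.1. The opposition case.} Suppose that $\O$ is between $\A$ and $\B$. We fix a plane of motion and a direction of rotation, and we consider the arcs which sweep the angle $\pi+2\pi m$. Lemma 3.3, 3.4 and \S 4 apply to them with $\theta=\pi$ and $M=N$. For a given flight time there is one such arc if $m=0$. If $m\geq1$ there are zero, one or two, as in Theorem 2.2.

{\bf 5.2. The rectilinear case.} Suppose that $\A$ and $\B$ are on the same ray from $\O$. The motion is rectilinear, and is continued after each collision by a bounce with the same energy. This is the motion described by the real solutions of (\ref{LC}), a collision being a change of sign of $z$. The type is defined as the number of collisions plus the number of completed periods, so that adding a period still adds 2 to the type.

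If $H=-\omega^2<0$, the period of $z^2$ in $\sigma$ is $\pi/\omega$. So, for any $H$, an arc completes no period if and only if $f>0$ on $[-S,S]$. In this case $z$ has at most one zero on $[-S,S]$. If $z$ starts at $\sqrt{r_\A}$, the type is $0$ when $z$ ends at $\sqrt{r_\B}$, and $1$ when $z$ ends at $-\sqrt{r_\B}$. This is Lemma 3.3 with $\theta=0$ and $\theta=2\pi$ respectively. As $r_\A\neq r_\B$, we have $M>0$ and $N>0$, and the conclusion of Theorem 2.2 holds without change.

\end{document}
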